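\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\rH}{\mathrm H}
\newcommand{\cP}{\mathcal P}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\id}{id}

\title[Symmetric squares and one-cycles on abelian varieties]
{Symmetric squares of curves and the integral Hodge conjecture for one-cycles on abelian varieties}
\author{Claude}
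\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the criterion of Beckmann and de Gaay Fortman for the integral Hodge conjecture for one-cycles on a complex abelian variety. If the minimal class is an integral combination of the components of a curve, then every Hodge class in the second homology lifts to a Hodge class on the symmetric square of that curve, where the Lefschetz $(1,1)$ theorem applies.
\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a complex abelian variety of dimension $g\geq 1$, with dual $\wh A$ and Poincar\'e bundle $\cP_A$. A cohomology class is \emph{algebraic} if it is an integral combination of classes of subvarieties. The \emph{integral Hodge conjecture for one-cycles} on $A$ is the property that every Hodge class in $\rH^{2g-2}(A,\ZZ)$ is algebraic. Beckmann and de Gaay Fortman discovered that, on a principally polarized abelian variety, a single class decides whether this property holds. The goal of this note is to give a short proof of their result, which is Theorem 7.1 of the thesis \cite{dGF22}; see also \cite[Theorem 1.1]{BGF23}.

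\begin{theorem}[Beckmann--de Gaay Fortman]\label{main}
Put $\ell=c_1(\cP_A)\in\rH^2(A\times\wh A,\ZZ)$, and consider these conditions:
\begin{enumerate}
\item $\ell^{2g-1}/(2g-1)!$ is algebraic;
\item $\ch(\cP_A)=\sum_i\ell^i/i!$ is algebraic;
\item $A\times\wh A$ satisfies the integral Hodge conjecture for one-cycles;
\item both $A$ and $\wh A$ satisfy the integral Hodge conjecture for one-cycles.
\end{enumerate}
Then $(1)\Leftrightarrow(2)\Leftrightarrow(3)\Rightarrow(4)$. If $A$ has a principal polarization $\theta\in\rH^2(A,\ZZ)$, then all four conditions are equivalent to one another and to each of the following:
\begin{enumerate}
\setcounter{enumi}{4}
\item the minimal class $\gamma_\theta=\theta^{g-1}/(g-1)!$ is algebraic;
\item $\ell^{2g-2}/(2g-2)!$ is algebraic.
\end{enumerate}
They then also imply that $\theta^i/i!$ is algebraic for all $i\geq1$.
\end{theorem}

In particular, products of Jacobians satisfy the integral Hodge conjecture for one-cycles \cite[Theorem 7.2]{dGF22}. By contrast, Engel, de Gaay Fortman and Schreieder showed that (5) fails for a very general principally polarized abelian variety of dimension at least four \cite{EGFS25}.

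The original proof follows Grabowski \cite{Gra04} in producing one-cycles as Fourier transforms of divisors, so it first has to make the Fourier transform integrally algebraic. To do so, it writes $\ch(\cP_A)$ as a Pontryagin exponential in the rational Chow ring, using Mukai's inversion theorem, Orlov's uniqueness of Fourier--Mukai kernels and the Beauville decomposition. It then applies the divided power structure on integral Chow groups due to Moonen and Polishchuk \cite{MP10}. A further Fourier computation leads from (5) to (1).

Two other arguments are close to ours. For the Jacobian of a single curve $C$ of genus $g$, a second proof is given in \cite[Remarks 7.9]{dGF22}. It combines the birational invariance of the conjecture with del Ba\~no's integral hard Lefschetz theorem for $C^{(g)}$ \cite{dB02}. Voisin \cite[Proposition 2.1]{Voi24} showed that an algebraic minimal class makes $A$ a direct summand of a product of Jacobians, and obtained the converse from \cite{BGF23}. Scavia and Suzuki extended this equivalence to arbitrary fields \cite{SS25}.

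Our proof takes place on a surface. Write the minimal class as an integral combination of the components of a curve $C\to A$. By the projection formula, $\rH_1(C,\ZZ)\to\rH_1(A,\ZZ)$ has a section compatible with the Hodge structures. The exterior square of this section lifts Hodge classes from $\rH_2(A,\ZZ)$ to the symmetric square $C^{(2)}$, on which they are divisor classes. This is Proposition \ref{square}, and to our knowledge the argument is new. It gives $(1)\Rightarrow(3)$ and $(5)\Rightarrow(3)$ directly, without the Fourier transform, divided powers, birational invariance or hard Lefschetz. The rest of the theorem requires only a degree count and two expansions in an exterior algebra.

The remaining ingredients are elementary forms of known results, and we prove each of them. The section is Voisin's splitting, read in homology. That classes of degree one anticommute on a symmetric product is classical; see \cite{Mac62}. The degree count (Proposition \ref{powers}) is the idea behind the divided powers of \cite{MP10}, which in homology requires no discussion of rational equivalence. Lemma \ref{linear}(b) is a cohomological version of \cite[Corollaire 2]{Bea83}. Condition (6) is treated as in \cite{dGF22}, by the computation of \cite[Proposition 1]{Bea83}.

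\section{Preliminary results}

\subsection{Notation and conventions}\label{conventions}

We work over $\CC$. Curves and surfaces may be disconnected. Homology and cohomology have integral coefficients unless indicated otherwise, and on a smooth projective variety we identify them by Poincar\'e duality. We omit Tate twists. An integral class is \emph{Hodge} if its image in complex cohomology has type $(p,p)$. Pull-backs, push-forwards, cross products, and products with a Hodge class are morphisms of Hodge structures.

We use the following classical facts.
\begin{itemize}
\item \emph{The Lefschetz $(1,1)$ theorem.} On a smooth projective variety $Y$, every Hodge class in $\rH^2(Y)$ is algebraic \cite[\S11.3]{Voi02}.
\item For an abelian variety $X$, the cup product identifies $\rH^\bullet(X)$ with $\bigwedge^\bullet\rH^1(X)$. The Pontryagin product $u\star v=m_*(u\times v)$, where $m$ is the group law, identifies $\rH_\bullet(X)$ with $\bigwedge^\bullet\rH_1(X)$. These groups are therefore torsion-free.
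\item There are bases $x_1,\dots,x_{2g}$ of $\rH^1(A)$ and $y_1,\dots,y_{2g}$ of $\rH^1(\wh A)$ such that, after pulling them back to $A\times\wh A$,
\begin{equation}\label{poincare}
\ell=x_1y_1+\dots+x_{2g}y_{2g};
\end{equation}
see \cite[Chapter 9]{Huy06}.
\end{itemize}

\subsection{Unimodular classes}

\begin{definition}
Let $X$ be an abelian variety of dimension $n\geq 1$. A class $\omega\in\rH^2(X)$ is \emph{unimodular} if $\omega=\sum_{i=1}^n x_iy_i$ for some basis $x_1,y_1,\dots,x_n,y_n$ of $\rH^1(X)$. We then put $\gamma_\omega=\omega^{n-1}/(n-1)!\in\rH_2(X)$. A class $\gamma\in\rH_2(X)$ is \emph{perfect} if the map
\[
\rH^1(X)\to\rH_1(X),\qquad \xi\mapsto\xi\cap\gamma
\]
is bijective.
\end{definition}

A principal polarization is unimodular because it admits a symplectic basis, and $\ell$ is unimodular by \eqref{poincare}.

\begin{lemma}\label{linear}
Let $\omega\in\rH^2(X)$ be unimodular. Then
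\begin{enumerate}
\item[(a)] $\gamma_\omega$ is perfect;
\item[(b)] $\omega^{n-k}/(n-k)!=\pm\,\gamma_\omega^{\star k}/k!$ for $0\leq k\leq n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The basis of $\rH_1(X)$ dual to $x_1,y_1,\dots,x_n,y_n$ splits the real Lie group $X$ as a product $T_1\times\dots\times T_n$ of two-dimensional tori. Orient $T_i$ so that $x_iy_i$ has integral $1$ on it, and let $\varepsilon=\pm1$ compare the product orientation of $X$ with the complex one. For $I\subset\{1,\dots,n\}$, put $T_I=\prod_{i\in I}T_i\subset X$. The classes $x_iy_i$ commute and have square zero, so
\[
\frac{\omega^{n-k}}{(n-k)!}=\sum_{|I|=k}\ \prod_{i\notin I}x_iy_i=\varepsilon\sum_{|I|=k}[T_I].
\]
In particular $\gamma_\omega=\varepsilon\sum_i[T_i]$. Cap product with this class is $\varepsilon$ times the direct sum of the duality isomorphisms $\rH^1(T_i)\to\rH_1(T_i)$, which gives (a). The classes $[T_i]$ commute and have square zero for $\star$, so $\gamma_\omega^{\star k}/k!=\varepsilon^k\sum_{|I|=k}[T_I]$, which gives (b).
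\end{proof}

\section{The integral Hodge conjecture}

The goal of this section is to prove Theorem \ref{main}. The geometry is contained in the two propositions below.

\subsection{Symmetric powers of a curve}

Let $X$ be an abelian variety and let $\gamma\in\rH_2(X)$ be an algebraic class. Normalizing the components of a cycle that represents $\gamma$, we obtain a smooth projective curve $C=\bigsqcup_jC_j$ and a morphism $f\colon C\to X$ such that
\[
\gamma=f_*z,\qquad z=\sum_jn_j[C_j]\in\rH_2(C),\qquad n_j\in\ZZ.
\]
For $k\geq1$, let $q\colon C^k\to C^{(k)}$ be the quotient by the symmetric group $\mathfrak S_k$. The variety $C^{(k)}$ is smooth and projective. The morphism $(p_1,\dots,p_k)\mapsto\sum_i f(p_i)$ descends to a morphism $f_k\colon C^{(k)}\to X$. By the definition of the Pontryagin product,
\begin{equation}\label{sum}
f_{k*}\,q_*(u_1\times\dots\times u_k)=f_*u_1\star\dots\star f_*u_k
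\qquad\text{for } u_1,\dots,u_k\in\rH_\bullet(C).
\end{equation}

\begin{proposition}\label{square}
If $X$ carries a perfect algebraic class $\gamma\in\rH_2(X)$, then every Hodge class $\alpha\in\rH_2(X)$ is algebraic.
\end{proposition}

\begin{proof}
Since $\gamma$ is perfect, we may define
\[
s\colon\rH_1(X)\to\rH_1(C),\qquad s(\xi\cap\gamma)=f^*\xi\cap z\qquad(\xi\in\rH^1(X)).
\]
This is a morphism of Hodge structures, because $\gamma$ and $z$ are Hodge classes. The projection formula $f_*(f^*\xi\cap z)=\xi\cap\gamma$ says that $f_*\circ s=\id$.

Write $\alpha=\sum_iu_i\star v_i$ with $u_i,v_i\in\rH_1(X)$, and put
\[
\beta=\sum_iq_*\bigl(s(u_i)\times s(v_i)\bigr)\in\rH_2(C^{(2)}).
\]
Then $f_{2*}\beta=\alpha$ by \eqref{sum}. We claim that $\beta$ is a Hodge class. Exchanging the factors of $C\times C$ leaves $q$ unchanged and sends $s(u)\times s(v)$ to $-s(v)\times s(u)$, as both classes have degree one. Hence $q_*(s(u)\times s(v))$ is antisymmetric in $u$ and $v$, and it defines a morphism of rational Hodge structures
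\[
\rH_2(X,\QQ)=\textstyle\bigwedge^2\rH_1(X,\QQ)\longrightarrow\rH_2(C^{(2)},\QQ),
\qquad u\star v\longmapsto q_*\bigl(s(u)\times s(v)\bigr).
\]
This morphism sends $\alpha$ to the image of $\beta$, which proves the claim.

As $C^{(2)}$ is a smooth projective surface, the integral Hodge class $\beta\in\rH_2(C^{(2)})=\rH^2(C^{(2)})$ is algebraic by the Lefschetz $(1,1)$ theorem. Therefore $\alpha=f_{2*}\beta$ is algebraic.
\end{proof}

\begin{proposition}\label{powers}
If $\gamma\in\rH_2(X)$ is algebraic, then so is $\gamma^{\star k}/k!$ for every $k\geq0$.
\end{proposition}

\begin{proof}
For $k=0$ this is the class of a point, so let $k\geq1$. In $z\times\dots\times z$, the component $C_{j_1}\times\dots\times C_{j_k}$ of $C^k$ has coefficient $n_{j_1}\cdots n_{j_k}$. The components lying over a given component $V$ of $C^{(k)}$ form one $\mathfrak S_k$-orbit, so they have a common coefficient $n_V$. Their degrees over $V$ add up to $k!$, since $\mathfrak S_k$ acts freely on tuples of distinct points. Thus $q_*(z\times\dots\times z)=k!\sum_Vn_V[V]$, and \eqref{sum} gives $\gamma^{\star k}/k!=\sum_Vn_V\,f_{k*}[V]$.
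\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $\pi_1$ and $\pi_2$ be the projections of $A\times\wh A$ onto its factors.

\smallskip
\noindent\emph{Step 1: $(1)\Leftrightarrow(2)\Leftrightarrow(3)\Rightarrow(4)$.}
Condition (1) says that $\gamma_\ell$ is algebraic. It implies (3) by Lemma \ref{linear}(a) and Proposition \ref{square}, and it implies (2) by Lemma \ref{linear}(b) and Proposition \ref{powers}. Conversely, each of (2) and (3) implies (1), since $\gamma_\ell$ is a homogeneous component of $\ch(\cP_A)$ and a Hodge class.

Assume (3), and let $\alpha\in\rH_2(A)$ be a Hodge class. Then $\alpha\times[0]$ is algebraic, and so is $\alpha=\pi_{1*}(\alpha\times[0])$. The same argument applies to $\wh A$, so (4) holds.

\smallskip
From now on, $\theta$ is a principal polarization of $A$.

\smallskip
\noindent\emph{Step 2: $(4)\Rightarrow(5)\Rightarrow(3)$, and the last assertion.}
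The class $\gamma_\theta$ is Hodge, so (4) implies (5). Assume (5). The class $\gamma_\theta\times[0]+[0]\times\gamma_\theta$ on $A\times A\cong A\times\wh A$ is algebraic. Cap product with it is the direct sum of two copies of cap product with $\gamma_\theta$, so it is perfect by Lemma \ref{linear}(a). Proposition \ref{square} now gives (3). Moreover, all the classes $\theta^i/i!$ are algebraic by Lemma \ref{linear}(b) and Proposition \ref{powers}.

\smallskip
\noindent\emph{Step 3: $(2)\Rightarrow(6)\Rightarrow(5)$.}
The class $\sigma=\ell^{2g-2}/(2g-2)!$ is a homogeneous component of $\ch(\cP_A)$, so (2) implies (6). By \eqref{poincare} we have $\sigma=\sum_{i<j}\prod_{k\neq i,j}x_ky_k$. Hence the morphism of Hodge structures
\[
\Phi\colon\rH^2(\wh A)\to\rH^{2g-2}(A),\qquad\eta\mapsto\pi_{1*}(\sigma\cdot\pi_2^*\eta)
\]
sends $y_iy_j$ to $\pm\prod_{k\neq i,j}x_k$ for $i<j$. It takes a basis to a basis, so it is an isomorphism, and $\gamma_\theta=\Phi(\eta)$ for a Hodge class $\eta$. This class $\eta$ is algebraic by the Lefschetz $(1,1)$ theorem. If $\sigma$ is algebraic, then so is $\gamma_\theta=\pi_{1*}(\sigma\cdot\pi_2^*\eta)$.
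\end{proof}

\begin{remarks}
\leavevmode
\begin{enumerate}
\item For a product of Jacobians $X=\prod_jJ(C_j)$, Proposition \ref{square} is the whole proof. The Abel--Jacobi maps give a morphism $f\colon C=\bigsqcup_jC_j\to X$ that is bijective on $\rH_1$ and on $\rH^1$. Hence $f_*[C]$ is perfect, by Poincar\'e duality on $C$.

\item The quotient $C\times C\to C^{(2)}$ is what makes Proposition \ref{square} work integrally. On $C\times C$, the Hodge class attached to $\alpha$ is $\sum_i\bigl(s(u_i)\times s(v_i)-s(v_i)\times s(u_i)\bigr)$, and its image in $X$ is $2\alpha$. On $C^{(2)}$ this class becomes $2\beta$, so it can be halved.

\item Suppose that $\gamma$ is perfect and that only a multiple $N\gamma=f_*z$, with $N\geq1$, is known to be algebraic. The same formula for $s$ gives $f_*\circ s=N\cdot\id$, and the same proof shows that $N^2\alpha$ is algebraic for every Hodge class $\alpha\in\rH_2(X)$. For $N=2$, this recovers the bound for Prym varieties in \cite[Theorem 7.5]{dGF22}.
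\end{enumerate}
\end{remarks}

\begin{thebibliography}{EGFS25}

\bibitem[Bea83]{Bea83}
A.~Beauville, \emph{Quelques remarques sur la transformation de Fourier dans l'anneau de Chow d'une vari\'et\'e ab\'elienne}, Algebraic geometry (Tokyo/Kyoto, 1982), Lecture Notes in Math. 1016, Springer, 1983, 238--260.

\bibitem[BGF23]{BGF23}
T.~Beckmann and O.~de Gaay Fortman, \emph{Integral Fourier transforms and the integral Hodge conjecture for one-cycles on abelian varieties}, Compositio Math. \textbf{159} (2023), 1188--1213.

\bibitem[dB02]{dB02}
S.~del Ba\~no, \emph{On the Hodge theory of the symmetric powers of a curve}, Publ. Mat. \textbf{46} (2002), 17--25.

\bibitem[dGF22]{dGF22}
O.~de Gaay Fortman, \emph{Moduli spaces and algebraic cycles in real algebraic geometry}, Ph.D. thesis, \'Ecole normale sup\'erieure, 2022, arXiv:2211.02710.

\bibitem[EGFS25]{EGFS25}
P.~Engel, O.~de Gaay Fortman and S.~Schreieder, \emph{Matroids and the integral Hodge conjecture for abelian varieties}, arXiv:2507.15704.

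\bibitem[Gra04]{Gra04}
C.~Grabowski, \emph{On the integral Hodge conjecture for $3$-folds}, Ph.D. thesis, Duke University, 2004.

\bibitem[Huy06]{Huy06}
D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[Mac62]{Mac62}
I.~G.~Macdonald, \emph{Symmetric products of an algebraic curve}, Topology \textbf{1} (1962), 319--343.

\bibitem[MP10]{MP10}
B.~Moonen and A.~Polishchuk, \emph{Divided powers in Chow rings and integral Fourier transforms}, Adv. Math. \textbf{224} (2010), 2216--2236.

\bibitem[SS25]{SS25}
F.~Scavia and F.~Suzuki, \emph{On direct summands of products of Jacobians over arbitrary fields}, arXiv:2507.09821.

\bibitem[Voi02]{Voi02}
C.~Voisin, \emph{Hodge theory and complex algebraic geometry I}, Cambridge University Press, 2002.

\bibitem[Voi24]{Voi24}
C.~Voisin, \emph{Cycle classes on abelian varieties and the geometry of the Abel--Jacobi map}, Pure Appl. Math. Q. \textbf{20} (2024), no.~5, 2469--2496.

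\end{thebibliography}

\end{document}
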